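\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\renewcommand{\hom}{\textup{hom}}
\newcommand{\vhom}{\overrightarrow{\textup{hom}}}
\newcommand{\C}{\textup{C}}
\newcommand{\FPC}{\textup{FPC}}
\newcommand{\cls}[1]{\mathsf{#1}}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\tot}[1]{\langle #1\rangle}

\begin{document}

\title{On Answering Counting Queries with\\ Polynomially Many Homomorphism Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Dvo\v r\'ak, the numbers $\hom(F,G)$ for the graphs $F$ of
tree-width at most $k$ determine which sentences of the counting logic
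$\C^{k+1}$ hold in $G$. Grohe asked whether every such sentence can be
evaluated in \emph{polynomial time} with access to these numbers only. We prove
that it can.

The queries can even be fixed in advance. For fixed $k$ and $q$ and every $n$
we construct a list of $n^{O(kq)}$ graphs of tree-width at most $k$. From their
homomorphism counts into any graph $G$ with at most $n$ vertices, every
$\C^{k+1}$-sentence of quantifier rank $q$ can be evaluated in polynomial time.
In general the exponent has to grow with $q$: for $k=1$ we give sentences of
quantifier rank $q$ that need query graphs with $n^{\Omega(q)}$ vertices.

This dependence disappears if query graphs are described by circuits and counts
are returned modulo a prime. Then the entire $\C^{k+1}$-theory of $G$ can be
learned in time $n^{O(k)}$. As a consequence, a class of graphs is definable in
fixed-point logic with counting if and only if it is decidable in polynomial
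time from such counts for some bound on the tree-width.
\end{abstract}

\section{Introduction}

Lov\'asz~\cite{lov67} showed that a graph $G$ is identified up to isomorphism
by the numbers $\hom(F,G)$ of homomorphisms from all graphs $F$ to $G$.
Restricting $F$ to a class of graphs gives coarser invariants, and many of them
are familiar from logic. Let $\C^{k+1}$ be first-order logic with counting
quantifiers and $k+1$ variables~\cite{cfi92}. Dvo\v r\'ak~\cite{dvo10} proved
that two graphs satisfy the same $\C^{k+1}$-sentences if and only if they have
the same homomorphism counts from all graphs of tree-width at most $k$ (see
also~\cite{dgr18}). Grohe~\cite{gro20} related quantifier rank to tree-depth in
the same way, and~\cite{afss25} treats both parameters together.

Thus the counts from graphs of bounded tree-width form a vector representation
of $G$ that contains the answer to every $\C^{k+1}$-query. The theorems above
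do not say that the answer can be read off efficiently. Dvo\v r\'ak's proof
turns a sentence into a linear combination of counts, but it does so by
substituting sums into polynomials of degree $|V(G)|$. In general the expansion
has exponentially many terms. This led Grohe~\cite{gro20} to the following
question.
\begin{quote}
\emph{Can every $\C^{k+1}$-query be answered in polynomial time, given only an
oracle for the numbers $\hom(F,G)$ with $F$ of tree-width at most $k$?}
\end{quote}

The question is one of the starting points of the work of Chen, Flum, Liu, and
Xun~\cite{cflx22}. They show that a fixed finite list of graphs $F$ suffices
for Boolean combinations of universal sentences, and that no fixed finite list
decides $\forall x\exists y\,Exy$. They also show that three adaptive queries
decide every class of graphs, using query graphs of superpolynomial size.
Subsequent work~\cite{tdkw24,tkk25} compares the expressive power of several
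kinds of query algorithms on relational structures, without time bounds. The
related problem of deciding whether prescribed counts are attained by some
graph is hard~\cite{gghs26}. To our knowledge Grohe's question has remained
open.

\paragraph{Our contributions.}
We answer the question affirmatively, for every $k$ and every sentence. What we
prove is stronger, since the queries depend neither on the graph nor on the
particular sentence. For fixed $k$ and $q$ we construct in time $n^{O(kq)}$ a
list $\cls F_{k,q,n}$ of graphs of tree-width at most $k$ with the following
property (Theorem~\ref{thm:main}).
\begin{itemize}
\item[--] From the vector $\big(\hom(F,G)\big)_{F\in\cls F_{k,q,n}}$ of a graph
$G$ with at most $n$ vertices, every $\C^{k+1}$-formula of quantifier rank at
most $q$ can be evaluated in polynomial time.
\end{itemize}
So for each quantifier rank the infinite vector in Dvo\v r\'ak's theorem can be
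replaced by an explicit vector of polynomial length that is efficiently
decodable. By the lower bound of~\cite{cflx22} the list has to depend on $n$.
Section~\ref{sec:alg} gives the decoding procedure and Section~\ref{sec:span}
the list.

In Section~\ref{sec:lower} we show that the exponent cannot be independent of
the sentence. There are $\C^2$-sentences of quantifier rank $2q+2$ whose truth
in $n$-vertex graphs is not determined by the counts from forests with fewer
than $\Omega_q(n^{q/6})$ vertices. The bound is unconditional and applies to
adaptive algorithms. Hence for $k=1$ the optimal running time for quantifier
rank $q$ is $n^{\Theta(q)}$.

The obstacle is only the length of the queries. In Section~\ref{sec:succ} we
let an algorithm describe $F$ by a circuit and receive $\hom(F,G)$ modulo a
number of its choice. Then all of $\C^{k+1}$ can be handled at once in time
$n^{O(k)}$. Together with a theorem of Otto~\cite{ott96,ott97} this gives a
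machine characterization of fixed-point logic with counting, \FPC\
(Theorem~\ref{thm:fpc}).
\begin{itemize}
\item[--] A class of graphs is definable in \FPC\ if and only if it is
decidable in polynomial time from succinct homomorphism queries of bounded
tree-width.
\end{itemize}

Several of our tools are known. The translation of counting quantifiers by
interpolation is Dvo\v r\'ak's. Gram matrices of labelled graphs are the
connection matrices of~\cite{fls07}. Labai and Makowsky~\cite{lm16} use them to
learn partition functions, with the additional help of equivalence queries.
Seppelt~\cite{sep24} computes bases of spaces of labelled graphs modulo primes,
in order to test two \emph{given} graphs for homomorphism indistinguishability.
Separating tuples by products of powers is a Vandermonde argument as
in~\cite{cg19}, and our choice of exponents follows Klivans and
Spielman~\cite{ks01}. The main new step in the upper bound is to group labelled
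graphs by their zero sets. This keeps each function we need a \emph{single}
homomorphism count through all levels of quantification. The lower bound
composes solutions of the Prouhet--Tarry--Escott problem (see~\cite{bi94})
along a layered graph.

\section{Preliminaries}\label{sec:prel}

We write $[n]:=\{1,\ldots,n\}$. Graphs are finite, simple, undirected, and
non-empty. For a list $\cls F$ of graphs we set
$\vhom_{\cls F}(G):=(\hom(F,G))_{F\in\cls F}$. Throughout, $k\ge1$ and
$d:=k+1$. The notation $O(\cdot)$ hides absolute constants. In bounds of the
form $n^{O(\cdot)}$ we assume $n\ge2$.

\paragraph{Counting logic.}
The formulas of $\C^d$ are built from $x_i=x_j$ and $Ex_ix_j$, where
$i,j\in[d]$, by $\neg$, $\wedge$, and the quantifiers $\exists^{\ge t}x_i$ with
$t\ge1$. We use $\exists$ and $\exists^{=t}$ as abbreviations. The
\emph{quantifier rank} is the nesting depth of quantifiers.

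Fix a graph $G$ and let $\Omega:=V(G)^d$. For a formula $\psi$ let
$[\psi]:\Omega\to\{0,1\}$ be the indicator function of the tuples satisfying
$\psi$. For $f:\Omega\to\mathbb Q$ and $i\in[d]$ we set
\[
\tot f:=\sum_{\bar v\in\Omega}f(\bar v)
\qquad\text{and}\qquad
(S_if)(\bar v):=\sum_{w\in V(G)}f(v_1,\ldots,v_{i-1},w,v_{i+1},\ldots,v_d).
\]

\paragraph{Patterns.}
A \emph{labelled graph} $P$ is a graph, possibly with loops, together with a
tuple $(u_1,\ldots,u_d)$ of not necessarily distinct vertices. It defines the
function
\[
P_G(\bar v):=\text{the number of homomorphisms $h$ from $P$ to $G$ with
$h(u_i)=v_i$ for all $i\in[d]$}.
\]
The \emph{basic patterns} are the following labelled graphs, where $i<j$.
\begin{itemize}
\item[--] $\one$ consists of $d$ distinct isolated vertices $u_1,\ldots,u_d$.
\item[--] $E_{ij}$ arises from $\one$ by adding the edge $u_iu_j$.
\item[--] $I_{ij}$ arises from $\one$ by identifying $u_i$ and $u_j$.
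\end{itemize}
Their functions are $1$, $[Ex_ix_j]$, and $[x_i=x_j]$. The product $PP'$ arises
from the disjoint union of $P$ and $P'$ by identifying equally labelled
vertices and merging parallel edges. The labelled graph $S_iP$ arises from $P$
by moving the label $i$ to a new isolated vertex. A \emph{pattern} is a
labelled graph given by a term built from basic patterns by these operations.
Its \emph{size} is the number of occurrences of basic patterns and of operators
$S_i$ in the term. A pattern of size $s$ has at most $ds$ vertices. Empty
products are $\one$.

\begin{lem}\label{lem:pattern}
Let $P$ and $P'$ be patterns and let $F$ be the graph underlying $P$. Then
\[
(PP')_G=P_G\cdot P'_G,\qquad (S_iP)_G=S_i(P_G),\qquad \tot{P_G}=\hom(F,G),
\]
and $F$ has tree-width at most $k$.
\end{lem}

\begin{proof}
The equalities follow from the definitions. By induction, every pattern has a
tree decomposition of width at most $k$ whose root bag is the set of labelled
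vertices. For $S_iP$ we add a new root bag. For $PP'$ we attach both
decompositions to a new root bag. This is a tree decomposition because only
vertices of the root bags are identified.
\end{proof}

If $F$ has a loop, then $\hom(F,G)=0$, so such a count is known without a
query. When $G$ is clear we write $P$ for $P_G$.

\paragraph{Algebras.}
By an \emph{algebra} we mean a subspace of $\mathbb Q^\Omega$ that contains the
constants and is closed under products. The \emph{cells} of a family of
functions are the maximal subsets of $\Omega$ on which all of them are
constant. By Lagrange interpolation, the algebra generated by the family
consists of all functions that are constant on its cells.

Let $\A_0$ be the algebra generated by the basic patterns. Let $\A_{r+1}$ be
the algebra generated by $\A_0$ and all $S_if$ with $i\in[d]$ and $f\in\A_r$.
By induction, $\A_r\subseteq\A_{r+1}$. We write $\A_r(G)$ to indicate the
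graph.

\begin{lem}\label{lem:logic}
Two tuples lie in the same cell of $\A_r$ if and only if they satisfy the same
$\C^d$-formulas of quantifier rank at most $r$. In particular $[\psi]\in\A_r$
for every such formula $\psi$.
\end{lem}

\begin{proof}
We have $[\neg\psi]=1-[\psi]$ and $[\psi\wedge\chi]=[\psi][\chi]$. If
$|V(G)|\le n$, then $S_i[\psi]$ takes values in $\{0,\ldots,n\}$, and hence
\begin{equation}\label{eq:lagrange}
[\exists^{\ge t}x_i\,\psi]=\sum_{a=t}^{n}\
\prod_{\substack{0\le b\le n\\ b\ne a}}\frac{S_i[\psi]-b}{a-b}.
\end{equation}
This gives $[\psi]\in\A_r$ by induction. Conversely, the cells of $\A_0$ are
definable without quantifiers. If the cells of $\A_r$ are defined by formulas
$\psi_C$ of rank at most $r$, then each cell of $\A_{r+1}$ is defined by a
Boolean combination of atomic formulas and formulas $\exists^{=a}x_i\,\psi_C$.
\end{proof}

\section{Algorithms accessing counts of bounded tree-width}\label{sec:alg}

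\begin{defn}
A \emph{hom algorithm of width $k$} is a deterministic algorithm whose only
access to a graph $G$ is an oracle that, given a graph $F$ of tree-width at
most $k$, returns $\hom(F,G)$ in binary. Its running time is measured in terms
of $|V(G)|$, which it can learn by querying $K_1$.
\end{defn}

Our main result is the following.

\begin{theo}\label{thm:main}
For all $k,q\ge1$ there are a constant $c=c(k,q)$ and two algorithms with the
following properties.
\begin{itemize}
\item[(a)] Given $n$, the first one computes in time $c\cdot n^{O(kq)}$ a list
$\cls F=\cls F_{k,q,n}$ of graphs of tree-width at most $k$.
\item[(b)] The second one is given $n$, the vector $\vhom_{\cls F}(G)$ of a
graph $G$ with at most $n$ vertices, and a $\C^{k+1}$-formula $\varphi$ of
quantifier rank at most $q$. It computes the number of tuples in $V(G)^{k+1}$
that satisfy $\varphi$, in time $c\cdot n^{O(kq)}\cdot|\varphi|$.
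\end{itemize}
\end{theo}

A sentence holds in $G$ if and only if the number in (b) is positive. So we
obtain the answer to Grohe's question.

\begin{cor}
Every $\C^{k+1}$-sentence is decided by a polynomial time hom algorithm of
width $k$. After the query $K_1$, all further queries can be asked in parallel.
\end{cor}

The proof of Theorem~\ref{thm:main} has two parts. The first shows that it is
enough to have patterns that span $\A_q$. The point is to
evaluate~\eqref{eq:lagrange} in coordinates, so that no product is ever
expanded into new patterns.

\begin{lem}\label{lem:decode}
Let $|V(G)|\le n$. Let $\cls P$ be a finite family of patterns that contains
the basic patterns and whose functions span $\A_q(G)$. Suppose that we are
given $n$ and the numbers
\begin{equation}\label{eq:data}
\tot{PP'P''}\quad\text{and}\quad\tot{(S_iP)P'}
\qquad\text{for all $P,P',P''\in\cls P$ and $i\in[d]$},
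\end{equation}
of total bit length $L$. Then for every $\C^d$-formula $\varphi$ of quantifier
rank at most $q$ we can compute $\tot{[\varphi]}$ in time
$(n+L)^{O(1)}\cdot|\varphi|$.
\end{lem}

\begin{proof}
As $\one\in\cls P$, we know the Gram matrix $(\tot{PP'})_{P,P'\in\cls P}$. A
rational combination $f=\sum_P\alpha_PP$ vanishes if and only if $\tot{f^2}=0$.
So the linear dependencies among the functions in $\cls P$ are exactly those
among the columns of the Gram matrix. By Gaussian elimination we find patterns
$P_1,\ldots,P_s\in\cls P$ whose functions form a basis of $\A_q$. Their Gram
matrix $M$ is invertible.

We represent $f=\sum_a\alpha_aP_a\in\A_q$ by the vector $\alpha$. It is the
unique solution of
\begin{equation}\label{eq:coord}
M\alpha=\big(\tot{fP_1},\ldots,\tot{fP_s}\big)^{\mathsf T}.
\end{equation}
For a basic pattern $f$ the right-hand side is among the given numbers. If $f$
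and $f'$ are represented by $\alpha$ and $\alpha'$, then for $e\in[s]$,
\[
\tot{ff'P_e}=\sum_{a,b}\alpha_a\alpha'_b\tot{P_aP_bP_e}
\qquad\text{and}\qquad
\tot{(S_if)P_e}=\sum_a\alpha_a\tot{(S_iP_a)P_e}.
\]
Hence we can compute the representation of $ff'$. We can also compute that of
$S_if$ whenever $S_if\in\A_q$.

We now compute the representations of $[\psi]$ for all subformulas $\psi$ of
$\varphi$, from the inside out. For a subformula $\exists^{\ge t}x_i\,\psi$ we
have $[\psi]\in\A_{q-1}$, and so $S_i[\psi]\in\A_q$. We then
use~\eqref{eq:lagrange}, multiplying out each numerator before dividing by its
constant denominator. This takes $O(n^2)$ operations.

Every function that occurs is integer valued and bounded by $n^n$ in absolute
value. So the entries on the right-hand side of~\eqref{eq:coord} are integers
of absolute value at most $n^n\max_a\tot{P_a}$. By Cramer's rule all
representations have bit length $(n+L)^{O(1)}$. Finally,
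$\tot{[\varphi]}=\sum_a\alpha_a\tot{P_a}$, where $\alpha$ represents
$[\varphi]$.
\end{proof}

\section{One family of patterns for all graphs}\label{sec:span}

The second part of the proof is the following.

\begin{prop}\label{pro:span}
For all $k,q\ge1$ there is a constant $c$ such that, given $n$, we can compute
in time $c\cdot n^{O(kq)}$ a family $\cls P$ of patterns whose functions span
$\A_q(G)$ for every graph $G$ with at most $n$ vertices.
\end{prop}

Suppose that an algebra is generated by $M$ functions. There are exponentially
many monomials in them, while the dimension is at most $|\Omega|$. We would
like to find one monomial that separates all cells, for then its powers would
span the algebra. The difficulty is that a monomial vanishes wherever one of
its factors does. The next lemma shows that a few monomials suffice if the
generators have few different zero sets.

\begin{lem}\label{lem:monomial}
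Let $\Omega$ be a set with at most $N$ elements and let
$h_1,\ldots,h_M:\Omega\to\{0,1,2,\ldots\}$. Assume that $[M]$ is partitioned
into $b$ blocks, and that functions in the same block have the same zero set.
Let $p>2^bMN^2$ be a prime. For $t\in[p]$ and $m\in[M]$ let $e_m(t)\in[p]$ be
congruent to $t^m$ modulo $p$. For a union $B$ of blocks set
\[
g_{B,t}:=\prod_{m\in B}h_m^{\,e_m(t)}.
\]
Then there is a $t\in[p]$ such that the functions $g_{B,t}^{\,j}$, where $B$ is
a union of blocks and $j\in[N]$, span the algebra generated by
$h_1,\ldots,h_M$.
\end{lem}

\begin{proof}
\textit{Claim.} There is a $t\in[p]$ such that for all unions $B$ of blocks and
all $x,y\in\Omega$,
\begin{equation}\label{eq:separate}
g_{B,t}(x)=g_{B,t}(y)\ne0
\quad\text{implies}\quad
h_m(x)=h_m(y)\text{ for all $m\in B$}.
\end{equation}

\smallskip\noindent
\textit{Proof of the Claim.} Fix $B$, $x$, and $y$, and suppose
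that~\eqref{eq:separate} fails for some $t$. All exponents are positive, so
$h_m(x)$ and $h_m(y)$ are positive integers for all $m\in B$. They differ for
some $m\in B$. Hence there is a prime $\pi$ such that the integers
\[
\delta_m:=v_\pi(h_m(x))-v_\pi(h_m(y))\qquad(m\in B)
\]
are not all zero, where $v_\pi$ is the $\pi$-adic valuation. Let
$(\delta'_m)_{m\in B}$ be this vector divided by the greatest common divisor of
its entries. Every $t$ that violates~\eqref{eq:separate} for $B,x,y$ satisfies
$\sum_{m\in B}\delta'_me_m(t)=0$. So it is a root of the polynomial
$\sum_{m\in B}\delta'_mT^m$ over $\mathbb F_p$. This polynomial is non-zero and
has degree at most $M$. There are at most $2^bN^2$ triples $B,x,y$, so fewer
than $p$ values of $t$ are excluded.\hfill$\dashv$

\medskip
Fix such a $t$ and let $W$ be the span of the functions $g_{B,t}^{\,j}$.
Clearly $W$ is contained in the algebra. For $x\in\Omega$ the set
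$B(x):=\{m\mid h_m(x)\ne0\}$ is a union of blocks. By downward induction on
$|B(x)|$ we show that $W$ contains the indicator function of the cell of $x$.

Let $B:=B(x)$, $g:=g_{B,t}$, and $a:=g(x)$. Then $a\ne0$. As $g$ takes at most
$N$ values, the indicator function of $Y:=\{y\mid g(y)=a\}$ is a polynomial in
$g$ of degree at most $N$ without constant term. So it lies in $W$.
By~\eqref{eq:separate},
\[
Y=\{y\mid h_m(y)=h_m(x)\text{ for all $m\in B$}\}.
\]
Thus $Y$ consists of the cell of $x$ and of cells of points $y$ with
$B(y)\supsetneq B$. The indicator functions of the latter lie in $W$ by
induction, and we subtract them.
\end{proof}

The lemma can be iterated, because for a non-negative function $g$ the zero set
of $S_i(g^j)$ is the same for all $j\ge1$. So the number of blocks stays
bounded independently of $n$.

\begin{proof}[Proof of Proposition~\ref{pro:span}]
Let $N:=n^d$ and
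\[
b_0:=d(d-1),\qquad b_{r+1}:=b_0+d\cdot2^{b_r}.
\]
Let $p_r$ be the least prime greater than $2^{b_r}b_rN^3$. For every tuple
$\bar t=(t_0,\ldots,t_q)\in[p_0]\times\cdots\times[p_q]$ we define lists
$\cls H_0,\ldots,\cls H_q$ of patterns. The list $\cls H_r$ is divided into
$b_r$ blocks of at most $N$ patterns each.

The list $\cls H_0$ consists of the patterns $E_{ij}$ and $I_{ij}$, each
forming a block of its own. Suppose that $\cls H_r=(h_1,\ldots,h_M)$ is
defined. For a union $B$ of its blocks let
\[
g_{r,B}:=\prod_{m\in B}h_m^{\,e_m},
\qquad\text{where $e_m\in[p_r]$ and $e_m\equiv t_r^m\pmod{p_r}$}.
\]
This is a single pattern. For $r<q$ the list $\cls H_{r+1}$ consists of the
blocks of $\cls H_0$ and, for every $i\in[d]$ and every union $B$ of blocks of
$\cls H_r$, of the block
\[
S_i(g_{r,B}),\ S_i(g_{r,B}^{\,2}),\ \ldots,\ S_i(g_{r,B}^{\,N}).
\]
Let $\cls P$ consist of the basic patterns and the patterns $g_{q,B}^{\,j}$ for
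all $\bar t$, all $B$, and all $j\in[N]$.

Let $G$ have at most $n$ vertices. For every $\bar t$, the functions in
$\cls H_r$ lie in $\A_r$, and those in one block have the same zero set. In
particular all functions in $\cls P$ lie in $\A_q$. We choose $t_0,\ldots,t_q$
successively, depending on $G$, so that the functions $g_{r,B}^{\,j}$ span
$\A_r$.

The list $\cls H_0$ generates $\A_0$. Suppose that $\cls H_r$ generates $\A_r$.
It has $M\le b_rN$ members, so $p_r>2^{b_r}MN^2$, and Lemma~\ref{lem:monomial}
provides a suitable $t_r$. If $r<q$, then by linearity the functions
$S_i(g_{r,B}^{\,j})$ span $S_i\A_r$. Hence $\cls H_{r+1}$ generates $\A_{r+1}$.
For $r=q$ we conclude that $\cls P$ spans $\A_q$.

It remains to bound the size of $\cls P$. By Bertrand's postulate,
$p_r\le2^{b_r+1}b_rN^3$. Up to a factor depending only on $k$ and $q$, we thus
have $|\cls P|\le N^{3(q+1)+1}$. If the patterns in $\cls H_r$ have size at
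most $\sigma$, then $g_{r,B}^{\,j}$ has size at most
$N\cdot b_rN\cdot p_r\cdot\sigma$. So, again up to such a factor, the patterns
in $\cls P$ have size at most $N^{5(q+1)}$. They can be written down in time
polynomial in these bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\cls P$ from Proposition~\ref{pro:span}; by construction it contains the
basic patterns. Let $\cls F$ list the loop-free graphs underlying the patterns
$PP'P''$ and $(S_iP)P'$ with $P,P',P''\in\cls P$ and $i\in[d]$. By
Lemma~\ref{lem:pattern} they have tree-width at most $k$, and
$\vhom_{\cls F}(G)$ provides the numbers~\eqref{eq:data}. A count $\hom(F,G)$
has $O(|V(F)|\log n)$ bits. Now apply Lemma~\ref{lem:decode}.
\end{proof}

\begin{rem}
The constant $c(k,q)$ obtained here is a tower of exponentials. Adaptive
queries avoid it; see Corollary~\ref{cor:adaptive}.
\end{rem}

\section{Small forests do not suffice}\label{sec:lower}

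\begin{theo}\label{thm:lower}
For every $q\ge1$ there is a $\C^2$-sentence $\varphi_q$ of quantifier rank
$2q+2$ with the following property. For every $r\ge2$ there are graphs $G$ and
$H$ with the same number of vertices, at most $512\,q^2r^6$, such that
\begin{itemize}
\item[(a)] $G$ satisfies $\varphi_q$ and $H$ does not;
\item[(b)] $\hom(F,G)=\hom(F,H)$ for every forest $F$ with fewer than $r^q$
vertices.
\end{itemize}
Both properties persist if we add the same number of isolated vertices to $G$
and $H$.
\end{theo}

An algorithm that queries only smaller forests receives the same answers on $G$
and on $H$. Choosing $r$ as large as $n$ permits, we get:

\begin{cor}
Let $n\ge2^{15}q^2$. Every hom algorithm of width $1$ that decides $\varphi_q$
queries, on some graph with $n$ vertices, a forest with at least
$\lfloor(n/(512q^2))^{1/6}\rfloor^{\,q}$ vertices. In particular, there are no
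function $f$ and constant $a$ such that every $\C^2$-sentence $\varphi$ has a
hom algorithm of width $1$ with running time $f(\varphi)\cdot n^a$.
\end{cor}

The graphs have $q$ levels. On each level there are two kinds of vertices. To
tell them apart, a tree has to tell apart the two kinds on the level below at
least $r$ times. This is enforced by a classical pigeonhole argument.

\begin{lem}\label{lem:pte}
For $r\ge2$ there are an integer $D\in[4r^3]$ and a set
$Z\subseteq\{-D,\ldots,D\}$ with $D\in Z$ and $Z\cap(-Z)=\emptyset$ such that
every polynomial $P$ of degree at most $r$ satisfies
\begin{equation}\label{eq:pte}
\sum_{z\in Z}P(z)=\sum_{z\in-Z}P(z).
\end{equation}
\end{lem}

\begin{proof}
Let $R:=4r^3$. To $Y\subseteq[R]$ assign the sums $\sum_{y\in Y}y^u$ for all
odd $u\le r$. The sum for $u$ takes at most $R^{u+2}$ values. With
$w:=\lceil r/2\rceil$ there are thus at most $R^{w^2+2w}\le R^{r^2}<2^R$
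outcomes. So two distinct sets $Y$ and $Y'$ have the same sums. Let
$Z:=(Y\setminus Y')\cup-(Y'\setminus Y)$. Its odd power sums up to $r$ vanish,
which gives~\eqref{eq:pte}. Replacing $Z$ by $-Z$ if necessary, we can assume
that its element $D$ of largest absolute value is positive.
\end{proof}

\paragraph{The graphs.}
Fix $D$ and $Z$ as in the lemma. For $0\le i<q-1$ let $Z_i:=Z\cup-Z$. Let
$Z_{q-1}:=Z$ in $G$ and $Z_{q-1}:=-Z$ in $H$. This is the only difference
between the two constructions. For $0\le i\le q-1$ we take disjoint
\emph{parts}
\[
L_i^+,\qquad L_i^-,\qquad M_i^z\ \ (z\in Z_i),
\]
each of $2D$ vertices, and we join them as follows.
\begin{itemize}
\item[--] Between $M_i^z$ and $L_i^\pm$ we put a $(D\pm z)$-regular bipartite
graph.
\item[--] For $i<q-1$ we join $M_i^z$ by a perfect matching to $L_{i+1}^+$ if
$z\in Z$, and to $L_{i+1}^-$ if $z\in-Z$.
\end{itemize}
We call the vertices in the parts \emph{inner vertices}. To each inner vertex
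$v$ we attach $\lambda(v)$ new leaves, where
\[
\lambda(v):=\begin{cases}
2q+1&\text{if $v\in L_0^+$},\\
2i+1&\text{if $v\in L_i^\pm$ and $v\notin L_0^+$},\\
2i+2&\text{if $v\in M_i^z$}.
\end{cases}
\]
With $R=4r^3$ we have $|Z|\le R$, so each graph has at most
$2q(R+1)\cdot2R\cdot(2q+2)\le512\,q^2r^6$ vertices. The two graphs have equally
many vertices. Note also that $\sum_{z\in Z_i}z=0$ for all $i$.

\paragraph{The sentence.}
Every inner vertex has an attached leaf and an inner neighbor. So the vertices
of degree $1$ are exactly the attached leaves. For $j\ge1$ the formula
\[
\ell_j(x):=\exists^{=j}y\,\big(Exy\wedge\exists^{=1}x\,Eyx\big)
\]
therefore defines the inner vertices $v$ with $\lambda(v)=j$. Exchanging $x$
and $y$ where needed, we set
\begin{align*}
\beta_0(x)&:=\ell_1(x),\\
\gamma_i(x)&:=\ell_{2i+2}(x)\wedge\neg\exists y\,(Exy\wedge\beta_i(y)),\\
\beta_{i+1}(x)&:=\ell_{2i+3}(x)\wedge\neg\exists y\,(Exy\wedge\gamma_i(y)),
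\end{align*}
and $\varphi_q:=\exists x\,\gamma_{q-1}(x)$. This sentence has quantifier rank
$2q+2$ and does not depend on $r$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A vertex of $M_i^z$ has no neighbor in $L_i^-$ if and only if $z=D$. A vertex
of $L_{i+1}^+\cup L_{i+1}^-$ has no neighbor in $M_i^D$ if and only if it lies
in $L_{i+1}^-$. By induction, $\beta_i$ defines $L_i^-$ and $\gamma_i$ defines
$M_i^D$ for $i\le q-1$. The part $M_{q-1}^D$ exists in $G$ but not in $H$. This
proves (a).

For (b) we consider pairs $f=(f^G,f^H)$ of rational functions on the inner
vertices of $G$ and of $H$. Let $0\le s<r^q$. We say that $f$ \emph{has weight
$s$} if there are numbers $a_i^+,a_i^-$ and polynomials $P_i$, the same for
both graphs, such that $f$ equals $a_i^\pm$ on $L_i^\pm$ and $P_i(z)$ on
$M_i^z$, and such that for all $0\le i\le q-1$:
\begin{itemize}
\item[(W1)] if $s<r^i$, then $a_i^+=a_i^-$;
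\item[(W2)] if $s<r^{i+1}$, then $\deg P_i\le s/r^i$.
\end{itemize}
Since $s<r^q$, condition (W2) always gives $\deg P_{q-1}<r$.

As long as all weights stay below $r^q$, the following facts are immediate. A
pair of weight $s$ also has every larger weight. A sum of pairs of weight $s$
has weight $s$. Weights add under products. The constant $1$ has weight $0$,
and $\lambda$ has weight $1$.

Let $(\Gamma f)(v)$ be the sum of $f$ over the inner neighbors of $v$.

\medskip\noindent
\textit{Claim 1.} If $f$ has weight $s$, then so does $\Gamma f$.

\smallskip\noindent
\textit{Proof of Claim 1.} On $M_i^z$ the value of $\Gamma f$ is
\[
(D+z)\,a_i^++(D-z)\,a_i^-+a_{i+1}^{\varepsilon(z)}.
\]
Here $\varepsilon(z)$ is $+$ for $z\in Z$ and $-$ for $z\in-Z$, and the last
term is absent for $i=q-1$. Assume $s<r^{i+1}$. By (W1) the last term does not
depend on $z$. So we obtain the same polynomial in both graphs. It has degree
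at most $1$, and by (W1) it is constant if $s<r^i$. This gives (W2). If
$s\ge r^{i+1}$, then $i<q-1$, the values are the same in both graphs, and any
interpolating polynomial will do.

On $L_i^\pm$ the value of $\Gamma f$ is
\[
\sum_{z\in Z_i}(D\pm z)P_i(z)+\sum_{z\in\pm Z}P_{i-1}(z),
\]
where the second sum is absent for $i=0$. The two graphs differ only in the
range of the first sum for $i=q-1$. As $(D\pm z)P_{q-1}(z)$ has degree at most
$r$, the value is the same in both by~\eqref{eq:pte}.

Now assume $s<r^i$. Then $P_i$ is constant, and the elements of $Z_i$ sum to
$0$. So the first sum does not depend on the sign. Moreover $\deg P_{i-1}<r$ by
(W2), so by~\eqref{eq:pte} the second sum does not depend on the sign either.
This gives (W1).\hfill$\dashv$

\medskip
For a rooted tree $T$ with $|T|$ vertices, let $f_T(v)$ be the number of
homomorphisms that send the root to the inner vertex $v$. Let $T_1,\ldots,T_m$
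be the subtrees at the children of the root, and set
$f_T^*:=f_{T_1}\cdots f_{T_m}$. Then $f_T^*(v)$ is the number of homomorphisms
that send the root to a given leaf attached to $v$.

\medskip\noindent
\textit{Claim 2.} If $|T|<r^q$, then $f_T$ and $\lambda f_T^*$ have weight
$|T|$.

\smallskip\noindent
\textit{Proof of Claim 2.} We use induction on $|T|$. The pair $\lambda f_T^*$
has weight $1+\sum_j|T_j|=|T|$. Each child of the root is mapped to an inner
neighbor or to an attached leaf. Hence
\[
f_T=\prod_{j\in[m]}\big(\Gamma f_{T_j}+\lambda f_{T_j}^*\big).
\]
By Claim~1 the $j$-th factor has weight $|T_j|$.\hfill$\dashv$

\medskip
The number of homomorphisms from $T$ to either graph is the sum of
$f_T+\lambda f_T^*$ over its inner vertices. By Claim~2 this pair has weight
$|T|$. So the two graphs get the same contribution from every part other than
the $M_{q-1}^z$. These remaining parts contribute
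$2D\sum_{z\in Z_{q-1}}P_{q-1}(z)$, which is the same in both graphs
by~\eqref{eq:pte}. This proves (b) for trees. It follows for forests, since
counts multiply over components.

Finally, isolated vertices satisfy no formula $\ell_j$, and among trees they
affect only the count of $K_1$.
\end{proof}

\section{Succinct hom algorithms}\label{sec:succ}

The patterns of Section~\ref{sec:span} are large because they contain many
copies of the same subpattern. We now allow an algorithm to name such a
subpattern only once.

\begin{defn}
A \emph{circuit} is a sequence of instructions. Each of them defines a pattern
as a basic pattern, as the product of two earlier patterns, or as $S_iP$ for an
earlier pattern $P$. A \emph{succinct hom algorithm of width $k$} is a
deterministic algorithm that receives $n=|V(G)|$ in unary and accesses $G$ only
through the following oracle. Given a circuit and an integer $m\ge2$, the
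oracle returns $\hom(F,G)\bmod m$, where $F$ underlies the last pattern of the
circuit.
\end{defn}

The modulus is needed because the exact count may have exponentially many
digits.

The chain $\A_0\subseteq\A_1\subseteq\cdots$ becomes constant. By
Lemma~\ref{lem:logic} the cells of its last member are the
\emph{$\C^d$-types}, that is, the classes of tuples that satisfy the same
$\C^d$-formulas. The \emph{type table} of $G$ consists of
\begin{itemize}
\item[--] a list of names for the types,
\item[--] for each type, its size and the atomic formulas that it satisfies,
and
\item[--] for all types $C,C'$ and $i\in[d]$, the value of $S_i1_{C'}$ on $C$.
\end{itemize}
Here $1_{C'}$ is the indicator function of $C'$. From the table one evaluates
any $\C^d$-formula in polynomial time, by computing for each subformula the set
of types that satisfy it.

\begin{theo}\label{thm:table}
There is a succinct hom algorithm of width $k$ that computes the type table of
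$G$ in time $n^{O(k)}$. All its queries use the same prime modulus
$p\le2n^{k+1}$.
\end{theo}

\begin{proof}
Let $N:=n^d$ and choose a prime $p$ with $N<p\le2N$. We read all pattern
functions modulo $p$. The algorithm maintains a \emph{state}, which describes a
partition of $\Omega$ into classes $C_1,\ldots,C_s$. It does not know the
elements of the classes. It stores their sizes, circuits for patterns
$P_1,\ldots,P_s$ whose functions are constant on each class, and the matrix of
their values on the classes. This matrix is invertible over $\mathbb F_p$. So
each $1_{C_a}$ is a known $\mathbb F_p$-linear combination of $P_1,\ldots,P_s$.
Initially $s=1$ and $P_1=\one$.

\medskip\noindent
\textit{Splitting by a pattern $g$.} We query $\tot{P_ag^j}\bmod p$ for all
$a\in[s]$ and $0\le j<p$. For a class $C$ and $b\in\mathbb F_p$ let $C^b$ be
the set of tuples in $C$ on which $g$ takes the value $b$. By Fermat's little
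theorem,
\begin{equation}\label{eq:fermat}
1_{C^b}=1_C\cdot\big(1-(g-b)^{p-1}\big)\qquad\text{over $\mathbb F_p$}.
\end{equation}
The right-hand side is a known combination of the functions $P_ag^j$. So we can
compute $|C^b|$ modulo $p$, and as $|C^b|\le N<p$ we get it exactly.

The non-empty sets $C^b$ are the new classes. On each of them we know the
values of $g$ and of all $P_ag^j$. By~\eqref{eq:fermat} the $P_ag^j$ span all
functions that are constant on the new classes. By Gaussian elimination we
select a basis among them. This is the new state.

\medskip\noindent
\textit{The rounds.} In round $0$ we split by every basic pattern. In round
$r+1$ we let $R_1,\ldots,R_s$ be the patterns of the state reached after round
$r$, and we split successively by all patterns $S_iR_a$.

We claim that after round $r$ the classes are the cells of $\A_r$. This is
clear for $r=0$. Assume it for $r$. Over $\mathbb F_p$ the functions $R_a$ span
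the same space as the functions $1_C$ for the cells $C$ of $\A_r$. So round
$r+1$ splits the classes according to the values of all $S_i1_C$ modulo $p$,
and it tells us these values on every new class. They lie in $\{0,\ldots,n\}$
and $n<p$, so we know them exactly. The resulting classes are therefore the
cells of $\A_{r+1}$.

We stop after the first round $r+1$ in which no class is split. Then
$\A_{r+1}=\A_r$, so the chain has become constant, and the recorded values form
the type table.

There are at most $N+1$ rounds. Each has at most $\max\{dN,d^2\}$ splittings.
Each splitting makes at most $Np$ queries and adds $O(Np)$ instructions to a
common circuit. So the total time is $n^{O(k)}$.
\end{proof}

Stopping early gives an adaptive version of Theorem~\ref{thm:main} with no
constant depending on $k$ and $q$.

\begin{cor}\label{cor:adaptive}
There is a hom algorithm of width $k$ that, given a $\C^{k+1}$-sentence
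$\varphi$ of quantifier rank $q$, decides it in time
$n^{O(kq)}\cdot|\varphi|$.
\end{cor}

\begin{proof}
We run rounds $0,\ldots,q$, write out all query graphs in full, and reduce the
answers modulo $p$. A pattern queried or kept in round $r+1$ is a product of
some $R_a$ and at most $dN$ powers $(S_iR_b)^j$ with $j<p$. So the maximal size
grows by a factor $n^{O(k)}$ per round. Using the recorded values, we compute
each subformula of rank $r$ as a union of cells of $\A_r$.
\end{proof}

For $r=2$, Theorem~\ref{thm:lower} gives $\C^2$-inequivalent graphs with $n$
vertices that no forest with fewer than $2^{\Omega(\sqrt n)}$ vertices
distinguishes. So Theorem~\ref{thm:table} fails for explicitly written queries,
already when $k=1$.

We turn to fixed-point logic with counting, for whose definition we refer
to~\cite{ott97}. We use the following result.

\begin{theo}[Otto~\cite{ott96,ott97}]\label{thm:otto}
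A class $\cls C$ of graphs is definable in \FPC\ if and only if, for some
$d\ge2$, membership of $G$ in $\cls C$ can be decided from the type table of
$G$ for $\C^d$ in time polynomial in $|V(G)|$.
\end{theo}

Otto states this for his invariant $I_{\C^d}(G)$, which also records a
canonical order of the types and the action of permutations of the variables on
them. The two encodings can be converted into each other in polynomial time.
The order and the action are recovered by running the usual refinement
procedure on the table. The size of a type $C$ is recovered as the constant
value of $S_1\cdots S_d1_C$.

\begin{theo}\label{thm:fpc}
For a class $\cls C$ of graphs the following are equivalent.
\begin{itemize}
\item[(i)] $\cls C$ is definable in \FPC.
\item[(ii)] For some $k$, the class $\cls C$ is decided by a polynomial time
succinct hom algorithm of width $k$.
\end{itemize}
\end{theo}

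\begin{proof}
That (i) implies (ii) follows from Theorems~\ref{thm:otto}
and~\ref{thm:table}.

Assume (ii). The function of every pattern is constant on types. Given the type
table, a circuit, and a modulus $m$, we compute for each instruction the values
modulo $m$ of its pattern on all types. For basic patterns they are in the
table. Products are computed type by type. Finally,
\[
S_iP=\sum_{C'}P(C')\cdot S_i1_{C'}
\qquad\text{and}\qquad
\tot P=\sum_C|C|\cdot P(C).
\]
So the oracle, and with it the whole algorithm, can be simulated from the table
in polynomial time. By Theorem~\ref{thm:otto} we get (i).
\end{proof}

Grohe~\cite{gro12} proved that on every class of graphs with an excluded minor,
each isomorphism-invariant polynomial time property is definable in \FPC.
Hence:

\begin{cor}
On a class of graphs with an excluded minor, every isomorphism-invariant
polynomial time property is decided by a polynomial time succinct hom algorithm
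of bounded width.
\end{cor}

\section{Conclusions}

Every $\C^{k+1}$-query can be answered in polynomial time from homomorphism
counts of tree-width at most $k$, as Grohe asked. For each quantifier rank one
explicit list of polynomially many graphs serves all queries and all graphs up
to a given size. For forests the degree of the polynomial is necessarily linear
in the quantifier rank. With succinct queries the quantifier rank plays no
role, and polynomial time hom algorithms of bounded width decide exactly the
classes definable in \FPC.

We leave two questions open. First, our lower bound is proved only for $k=1$.
We do not know whether for $k\ge2$ every $\C^{k+1}$-sentence $\varphi$ has a
hom algorithm of width $k$ with running time $f(\varphi)\cdot n^{O(k)}$.
Second, our algorithms make polynomially many queries. We do not know whether a
constant number of adaptive queries, as in~\cite{cflx22}, suffices when both
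the time bound and the bound $k$ on the tree-width are kept.

\end{document}
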